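\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Elements pairwise generating an almost simple group]{On the maximal number of elements pairwise generating an almost simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a noncyclic $2$-generated finite group. Write $\sigma(G)$ for the least number of proper subgroups covering $G$ and $\omega(G)$ for the largest number of elements any two of which generate $G$. The quotient $\sigma(G)/\omega(G)$ is known to tend to $1$ for symmetric groups, and Blackburn asked whether it does so for simple groups. We prove that on almost simple groups it is unbounded. More precisely, let $\ell$ be an odd prime, let $q$ be a prime congruent to $1$ modulo $\ell$, and let $G$ be the extension of $\PSL_n(q^\ell)$ by its field automorphisms. Then $\sigma(G)/\omega(G)$ tends to $\ell$ as $n$ tends to infinity through the powers of $\ell$. The same holds with $\sigma(G)$ replaced by the chromatic number of the generating graph.
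\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a noncyclic finite group with two generators. Its covering number $\sigma(G)$, introduced by J.H.E.~Cohn \cite{cohn}, is the least number of proper subgroups with union $G$. The generating graph of $G$ has vertex set $G$, and two elements are adjacent when they generate $G$. Its clique number $\omega(G)$ was first considered by M.W.~Liebeck and A.~Shalev \cite{LS}. We write $\chi(G)$ for its chromatic number. A proper subgroup contains no edge, so
$$\omega(G)\le\chi(G)\le\sigma(G).$$

For groups close to being simple these inequalities have turned out to be remarkably tight. S.R.~Blackburn \cite{B} proved that $\omega(S_n)=\sigma(S_n)$ for large odd $n$, and asked whether $\sigma(G)/\omega(G)\to1$ as $G$ runs through the nonabelian simple groups. F.~Fumagalli, M.~Garonzi and A.~Mar\'oti \cite{FGM} treated even $n$, and so established that $\sigma(S_n)/\omega(S_n)\to1$. The same limit holds for alternating groups of composite degree \cite{FGG}. There are further positive results for linear groups and some other groups of Lie type \cite{BEGHM,LM2}, and for certain primitive groups of wreath product type \cite{AG}.

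In the other direction, it follows from work of A.~Lucchini and A.~Mar\'oti \cite{LM} that the quotient is unbounded on large direct powers of alternating groups. The generating graphs of those groups have many isolated vertices. In an almost simple group which is cyclic modulo its socle, every nonidentity element belongs to a generating pair \cite{BGH}. This class contains both the simple and the symmetric groups, and it is natural to ask whether $\sigma$ and $\omega$ are asymptotically equal throughout it. We show that they need not even have the same order of magnitude.

\begin{teor}\label{main}
Let $\ell$ be an odd prime and let $q$ be a prime with $q\equiv1\pmod\ell$. For $n$ a power of $\ell$, let $G=\PSL_n(q^\ell)\rtimes C_\ell$ be the extension of $\PSL_n(q^\ell)$ by its field automorphisms, and put $N=|\PGL_n(q^\ell):\PGL_n(q)|$. Then, as $n\to\infty$,
$$\sigma(G)\sim\chi(G)\sim N\qquad\text{and}\qquad\omega(G)\sim N/\ell .$$
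\end{teor}

By Dirichlet's theorem a suitable $q$ exists for every $\ell$.

\begin{cor}
The quotients $\sigma(G)/\omega(G)$ and $\chi(G)/\omega(G)$ are unbounded on the $2$-generated almost simple groups. Every odd prime is a limit of both along a sequence of such groups.
\end{cor}

The groups in Theorem \ref{main} have a simple subgroup of index $\ell$ but are not simple. We do not answer Blackburn's question for the simple groups themselves.

Here is the idea of the proof. The group $G$ has $N$ subfield subgroups. Each element outside the socle either fixes a subspace or lies in $\ell$ subfield subgroups at once, and subspaces are few. This gives $\omega(G)\le N/\ell+o(N)$. The $\ell$-tuples of subfield subgroups that arise form a hypergraph, and the main difficulty is to show that a set meeting nearly all of its edges contains nearly all of its vertices. The hypergraph is very sparse, and eigenvalue estimates control only pairs of vertices. We find arithmetic progressions of length $\ell$ inside it, and prove that the relevant functions are Gowers uniform of every order. The uniformity comes from the fact that $\ell$ is different from the characteristic.

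Some of the ideas have antecedents. Counting subfield overgroups by extracting roots is an instance of Shintani descent, as used in \cite{BG}. Deducing mixing of all orders from the absence of eigenfunctions is modelled on Furstenberg's treatment of weak mixing \cite{Fu}. Lemma \ref{gap} uses Shalom's bounded generation method \cite{Sh}. The Classification of Finite Simple Groups enters the proof only through the bounds on maximal subgroups quoted in Lemmas \ref{over} and \ref{prob}.

\section{Gowers norms and fractional matchings}

We write $\E$ for an average over a finite set, and $\|\cdot\|_p$ for the $L^p$ norm with respect to the uniform probability measure.

Let $A$ be a finite abelian group. For $f\colon A\to\mathbb{C}$ put $\Delta_af(c)=\overline{f(c)}f(c+a)$. The Gowers norms are defined by
$$\|f\|_{U^1}=|\E f|,\qquad \|f\|_{U^{s+1}}^{2^{s+1}}=\E_{a}\|\Delta_af\|_{U^s}^{2^s}.$$
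They are seminorms, they satisfy $\|f\|_{U^s}\le\|f\|_{2^s}$, and $\|f\|_{U^2}^4=\sum_\xi|\hat f(\xi)|^4$. See \cite[Chapter 11]{TV}.

\begin{lemma}\label{vn}
Let $A$ be a finite abelian $\ell$-group and let $\psi,f_0,\dots,f_{\ell-1}\colon A\to[-1,1]$. Then
$$\Big|\E_{c,d\in A}\,\psi(d)\prod_{i=0}^{\ell-1}f_i(c+id)\Big|\le\min_i\|f_i\|_{U^\ell}.$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality in $d$, the square of the left side is at most $\E_a\E_{c,d}\prod_i\Delta_af_i(c+id)$. The differences of $0,\dots,\ell-1$ are prime to $|A|$. So the generalized von Neumann theorem \cite[Lemma 11.4]{TV} bounds the inner average by $\|\Delta_af_i\|_{U^{\ell-1}}$, for each $i$. Finally $\E_a\|\Delta_af_i\|_{U^{\ell-1}}\le\|f_i\|_{U^\ell}^2$ by convexity.
\end{proof}

We also need Kahn's form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem.

\begin{teor}[Kahn]\label{kahn}
For every $k$ and $\varepsilon>0$ there is $\alpha>0$ with the following property. Give nonnegative weights, with sum $W$, to the edges of a $k$-uniform hypergraph. Suppose that the edges through any vertex have total weight at most $1$, and that the edges through any two distinct vertices have total weight at most $\alpha$. Then there are at least $(1-\varepsilon)W$ pairwise disjoint edges.
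\end{teor}

\section{Proof of Theorem \ref{main}}

Throughout, $\ell$ and $q$ are fixed and $n$ is a large power of $\ell$. Put $Q=q^\ell$. Let $\mu$ generate the Sylow $\ell$-subgroup of $\F_Q^*$ and let $b$ be its order. Then $b$ is $\ell$ times the $\ell$-part of $q-1$. Hence $b\ge9$, $\F_q[\mu]=\F_Q$, and $\zeta=\mu^{1-q}\in\F_q$ has order $\ell$. We assume that $b^2$ divides $n$. In particular the $n$-th powers in $\F_Q^*$ are the elements of order prime to $\ell$.

Let $E=\F_{q^n}$, let $V$ be the $n$-dimensional $\F_Q$-space $\F_Q\otimes_{\F_q}E$, and let $\Gamma=\GL(V)$. Define $\phi_0\colon V\to V$ by $\phi_0(\lambda\otimes a)=\lambda^q\otimes a$. We use the same symbol for a semilinear map and for its image in $\PGaL(V)$. Thus $G=S\langle\phi_0\rangle$ with $S=\PSL(V)$.

Let $Y$ be the set of elements of order $\ell$ in the coset $\PGL(V)\phi_0$. The norm $\F_Q^*\to\F_q^*$ is surjective, so each of them is represented by a map $\phi$ with $\phi^\ell=1$. By Galois descent this map is conjugate to $\phi_0$ under $\Gamma$. By Hilbert's Theorem 90 the centralizer of $\phi_0$ in $\PGL(V)$ is $\PGL_n(q)$. So $\Gamma$ acts transitively on $Y$ by conjugation, and $|Y|=N$. The subfield subgroups of $G$ are the proper subgroups $C_G(\phi)$ with $\phi\in Y$.

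Let $\D$ be the set of unordered decompositions of $V$ as a direct sum of $\ell$ subspaces of dimension $n/\ell$. The group $\SL(V)$ is transitive on $\D$. We have $|\D|\ge|\Gamma|/(\ell!\,q^{n^2})$ and $N\le2q^{1-\ell}|\Gamma|/q^{n^2}$. Since $q>2\ell$ and $\ell!\le\ell^{\ell-1}$, we obtain the first of the estimates
\begin{equation}\label{sizes}
|\D|\ge2N,\qquad N=Q^{(1-1/\ell+o(1))n^2}.
\end{equation}
The second is immediate from the definition of $N$.

\begin{lemma}\label{upper}
We have $\sigma(G)\le N+o(N)$ and $\omega(G)\le N/\ell+o(N)$.
\end{lemma}

\begin{proof}
We claim that if $x\in S\phi_0$ fixes no proper nonzero subspace of $V$, then $x$ commutes with at least $\ell$ members of $Y$.

Represent $x$ as $a\phi_0$ with $\det a=1$. Then $\theta=x^\ell$ is linear and has determinant $1$. By Schur's lemma $E'=\F_q[\theta]$ is a field. The space $V$ is a simple module for the cyclic algebra generated by $\F_Q\otimes E'$ and $x$. This algebra is central simple of degree $\ell$ over $E'$, hence isomorphic to $M_\ell(E')$. Therefore $\dim_{E'}V=\ell$, that is, $[E':\F_q]=n$.

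As $\theta$ commutes with $x$, its characteristic polynomial has coefficients in $\F_q$. It is therefore the minimal polynomial of $\theta$ over $\F_q$, and $\theta$ has norm $1$. So $\theta$ is a $(q-1)$-th power in $E'$, and we can write $\theta=v^\ell$ with $v\in E'$. Since $\ell$ divides $(q^n-1)/(q-1)$, there is $u\in E'\setminus\F_q$ with $u^\ell\in\F_q$. The only scalars commuting with $x$ are those in $\F_q$. Hence the elements $xv^{-1}u^i$, $0\le i<\ell$, are distinct members of $Y$. They commute with $x$, which proves the claim.

Every element of $G\setminus S$ generates the same cyclic group as some element of $S\phi_0$. So it fixes a proper nonzero subspace or lies in $C_G(\phi)$ for at least $\ell$ elements $\phi\in Y$. By \eqref{sizes} the number of subspaces is $Q^{(1/4+o(1))n^2}=o(N)$. Thus $S$, the subspace stabilizers and the groups $C_G(\phi)$ give a covering of size $N+o(N)$. Each of these subgroups contains at most one vertex of a clique, and the bound on $\omega(G)$ follows.
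\end{proof}

We now describe the hypergraph. The algebra $\mathcal{A}=\F_Q\otimes E$ acts on $V$ by multiplication, is its own centralizer in $\mathrm{End}(V)$, and is a product of $\ell$ copies of $E$. The subfield $E=1\otimes E$ commutes with $\phi_0$. Fix $\kappa\in E\setminus\F_q$ with $\kappa^\ell\in\F_q$, and put
$$\phi_i=\phi_0\kappa^i\in Y\qquad(0\le i<\ell).$$
The $\ell$ simple $\mathcal{A}$-submodules of $V$ form a decomposition $D_0\in\D$. They are the eigenspaces of $\kappa^i$ for each $i$ prime to $\ell$, and $\phi_0$ permutes them cyclically. Writing $g\cdot\phi=g\phi g^{-1}$, define
$$e(g)=\{g\cdot\phi_0,\dots,g\cdot\phi_{\ell-1},\,gD_0\}\subseteq Y\cup\D\qquad(g\in\Gamma).$$
In all probabilities below, $g$ is a uniformly random element of $\Gamma$. The following is the key step, and is proved in Section \ref{mixing}.

\begin{prop}\label{mix}
Uniformly for $B\subseteq Y$ and $\mathcal{B}\subseteq\D$,
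$$\Pr\big(e(g)\cap(B\cup\mathcal{B})=\varnothing\big)\ge\Big(1-\frac{|B|}{N}\Big)^{\ell}\Big(1-\frac{|\mathcal{B}|}{|\D|}\Big)-o(1).$$
\end{prop}

We attach an element of $G$ to each $g\in\Gamma$. By Zsigmondy's theorem there is a prime $p$ modulo which $q$ has order $n$. In particular $p>n$. Fix $w_0\in E^*$ of order $p$. The $\ell$-part of $(\det g)^{1-q}$ lies in $\langle\zeta\rangle\le\F_q^*$. So we can choose an $\ell$-element $w\in E^*$, depending only on $\det g$, such that $(\det g)^{1-q}N_{E/\F_q}(w)$ has order prime to $\ell$. Put
$$x_g=g\,\phi_0w_0w\,g^{-1}.$$
The determinant of $x_g\phi_0^{-1}$ is an $n$-th power, so $x_g\in S\phi_0$. The distribution of $x_g$ is invariant under conjugation by $S$.

Call a subgroup of $G$ \emph{small} if its order is at most $Q^{n^2/\ell^2+n^{3/2}}$.

\begin{lemma}\label{over}
The members of $Y\cup\D$ fixed by $x_g$ are exactly those of $e(g)$. A maximal subgroup of $G$ containing $x_g$ either fixes a member of $e(g)$ or is small.
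\end{lemma}

\begin{proof}
We apply Aschbacher's theorem to a maximal subgroup $M\ne S$ of $G$, in the form given in \cite[Theorem 1.2.1 and Table 3.5.A]{KL}. We also use Liebeck's theorem \cite[Theorem 5.2.4]{KL}: a nongeometric maximal subgroup has order less than $Q^{3n}$ or has socle $A_{n+1}$ or $A_{n+2}$. Recall that $n$ is a power of $\ell$ and that $Q$ is not a square. Stabilizers of decompositions into at least $\ell^2$ summands are small. So are the groups of tensor product, tensor induced and extraspecial type, and the nongeometric groups. Thus if $M$ is not small, it preserves one of the following:
\begin{enumerate}
\item a proper nonzero subspace;
\item a member of $\D$;
\item a field $\mathbb{K}\subseteq\mathrm{End}(V)$ of degree $\ell$ over $\F_Q$;
\item a nondegenerate quadratic form, up to scalars;
\item a member of $Y$.
\end{enumerate}
After conjugating by $g^{-1}$, it is enough to find which of these are preserved by $x=\phi_0w_0w$. The element $w_0$ is a power of $x$, and $\F_q[w_0]=\F_q[x^\ell]=E$. The centralizer of $w_0$ in $\mathrm{End}(V)$ is therefore $\mathcal{A}$, and the $w_0$-invariant subspaces are the sums of summands of $D_0$.

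Since $x$ permutes these summands cyclically, it fixes $D_0$ and (1) does not occur. In case (2), $w_0$ fixes every summand because $p>\ell$, so the decomposition is $D_0$.

In case (3), $w_0$ centralizes $\mathbb{K}$ because $p\ne\ell$. Hence $\mathbb{K}\subseteq\mathcal{A}$, and $x^\ell$ centralizes $\mathbb{K}$. But $x$ induces an automorphism of $\mathbb{K}\cong\F_{q^{\ell^2}}$ which is nontrivial on $\F_Q$, and such an automorphism has order $\ell^2$. So (3) does not occur. Neither does (4): a similarity of an orthogonal space of odd dimension has an eigenvector in that space, and $w_0$ has none.

In case (5), let $\phi^\ell=1$ and $x\phi x^{-1}=\lambda\phi$ with $\lambda\in\F_Q^*$. Taking $\ell$-th powers shows that $\lambda$ has norm $1$. So $\phi$ commutes with $x^\ell$, hence with $E$, and $\phi=a\phi_0$ for some $a\in\mathcal{A}$. The relation now reads $\phi_0a\phi_0^{-1}=\lambda a$. By Hilbert's Theorem 90, after multiplying $\phi$ by a scalar we have $a\in E$. As $a^\ell$ is a scalar and $E^*/\F_q^*$ is cyclic, $a\in\F_q^*\langle\kappa\rangle$. Thus $\phi$ is one of the $\phi_i$. Conversely, all the $\phi_i$ commute with $x$.
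\end{proof}

Say that $g,h\in\Gamma$ \emph{conflict} if $x_g$ and $x_h$ lie in a common small maximal subgroup of $G$. By Lemma \ref{over},
\begin{equation}\label{gen}
\langle x_g,x_h\rangle=G\quad\text{if } e(g)\cap e(h)=\varnothing\text{ and } g,h\text{ do not conflict.}
\end{equation}

\begin{lemma}\label{prob}
There is $\delta>0$, depending only on $\ell$, such that the following hold.
\begin{enumerate}
\item $\Pr(y\in e(g))$ equals $\ell/N$ for $y\in Y$ and is at most $1/(2N)$ for $y\in\D$.
\item $\Pr(y,y'\in e(g))\le\ell/(nN)$ for distinct $y,y'\in Y\cup\D$.
\item For each $h\in\Gamma$, the probability that $g$ conflicts with $h$ is at most $Q^{-\delta n^2}/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from transitivity and \eqref{sizes}.

Two distinct members $y,y'$ of $e(g)\cap Y$ determine $gD_0$, as the set of eigenspaces of $y^{-1}y'$. So in (2) we may assume $y\in Y$ and $y'\in\D$. Given that $g\cdot\phi_i=y$, the decomposition $gD_0$ is uniformly distributed on an orbit of the stabilizer of $y$ in $\Gamma$. This stabilizer contains a conjugate of $\SL_n(q)$, which is irreducible on $V$ and has no proper subgroup of index at most $n$. Such a group fixes no member of $\D$. The orbit therefore has more than $n$ elements, and (2) follows.

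An element centralizing $x_g$ also centralizes $gw_0g^{-1}$ modulo scalars. Hence $|C_G(x_g)|\le z$ for all $g$, where $z=\ell Q^{n+1}$. By invariance under $S$, we get $\Pr(x_g\in M)\le z|M|/|S|$ for every subgroup $M$. If $M$ is maximal and $M\ne S$, the number of its conjugates containing $x_h$ is
$$|G:M|\,|x_h^G\cap M|/|x_h^G|\le z.$$
By H\"as\"a's theorem \cite{H}, $G$ has $n^{O(1)}$ conjugacy classes of maximal subgroups. So the probability in (3) is at most $Q^{-(1-1/\ell^2+o(1))n^2}$, and we conclude by \eqref{sizes}.
\end{proof}

\subsection*{The lower bound for $\chi(G)$}
Take a proper colouring of the generating graph with $\chi(G)$ colours. By Lemma \ref{upper}, $\chi(G)\le N+o(N)$. Give each $g\in\Gamma$ the colour of $x_g$, and let $C\subseteq\Gamma$ be a nonempty colour class. By \eqref{gen}, any $g,h\in C$ conflict or satisfy $e(g)\cap e(h)\ne\varnothing$.

Suppose that the sets $e(g)$, $g\in C$, have no common member. Fix $h\in C$, and for each $y\in e(h)$ choose $h_y\in C$ with $y\notin e(h_y)$. If $g\in C$ conflicts with none of these at most $\ell+2$ elements, then $e(g)$ contains some $y\in e(h)$ and some $y'\in e(h_y)$, and $y\neq y'$. By Lemma \ref{prob},
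$$\Pr(g\in C)\le(\ell+2)Q^{-\delta n^2}/N+(\ell+1)^2\ell/(nN)=o(1/N).$$
So the classes of this kind have total probability $o(1)$.

For every other class choose a common member of its sets $e(g)$. The chosen members form sets $B\subseteq Y$ and $\mathcal{B}\subseteq\D$ with $|B|+|\mathcal{B}|\le\chi(G)$, and $e(g)$ avoids $B\cup\mathcal{B}$ with probability $o(1)$. By \eqref{sizes} we have $|\mathcal{B}|/|\D|\le1/2+o(1)$. Proposition \ref{mix} now forces $|B|=N-o(N)$. Hence $\sigma(G)\ge\chi(G)\ge N-o(N)$.

\subsection*{The lower bound for $\omega(G)$}
Put $R=Q^n$ and choose $g_1,\dots,g_{RN}\in\Gamma$ uniformly and independently. We apply Lemma \ref{prob}, Chernoff's inequality and a union bound over the $Q^{O(n^2)}$ members and pairs of members of $Y\cup\D$. With probability $1-o(1)$, every member lies in at most $(1+1/n)\ell R$ of the sets $e(g_j)$, and every two distinct members lie together in at most $2\ell R/n$ of them. The expected number of conflicting pairs is at most $R^2NQ^{-\delta n^2}=o(RN)$.

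So, after discarding $o(RN)$ indices, we have a family which satisfies both degree bounds and has no conflicts. Give each of its sets $e(g_j)$ the weight $1/((1+1/n)\ell R)$, adding the weights of repeated sets. By Theorem \ref{kahn}, some $(1-o(1))N/\ell$ of them are pairwise disjoint. The corresponding elements $x_{g_j}$ are distinct by Lemma \ref{over}, and they form a clique by \eqref{gen}.

Together with Lemma \ref{upper}, these two bounds prove Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{mix}}\label{mixing}

Put $r=n/b$. Write $E=E_1\oplus\dots\oplus E_r$, where each $E_k$ is an $\F_q(\kappa)$-subspace of dimension $b$ over $\F_q$. Choose $\F_q$-bases of the $E_k$ in which $\kappa$ has the same matrix. Together they form a basis of $V$, and we identify $\Gamma$ with $\GL_n(Q)$. We call the spaces $V_k=\F_Q\otimes E_k$ \emph{blocks}, and we call vectors and matrices with entries in $\F_q$ \emph{rational}.

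Let $t_k\in\SL(V)$ act as $\mu$ on $V_k$ and trivially on the other blocks. For $I\subseteq\{1,\dots,r\}$ put $V_I=\bigoplus_{k\in I}V_k$. Regard $\GL(V_I)$ as a subgroup of $\Gamma$ acting trivially on the remaining blocks, and put
$$L_I=\SL(V_I),\qquad H_I=\GL(V_I)\cap\GL_n(q),\qquad T_I=\langle t_k:k\in I\rangle\le L_I.$$
We have
\begin{equation}\label{generate}
L_I\le\langle H_I,T_I\rangle\qquad\text{if }|I|\ge2.
\end{equation}
Indeed, take the rational elementary matrices whose off-diagonal entry is in a fixed position joining two blocks. Their $T_I$-conjugates generate all elementary matrices with that position, because $\F_q[\mu]=\F_Q$. Conjugation by permutation matrices gives the other positions.

The group $\Gamma$ acts on functions on $\Gamma$ by $(xF)(g)=F(gx)$. For a subgroup $X$, let $P_XF=\E_{x\in X}xF$ be the orthogonal projection onto the $X$-invariant functions. Define seminorms by
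$$\|F\|_{s,I}^{2^s}=\E_{g\in\Gamma}\|t\mapsto F(gt)\|_{U^s(T_I)}^{2^s}.$$
Then $\|F\|_{s,I}\le\|F\|_{2^s}$. Writing $\Delta_tF=\overline F\cdot tF$, we have
\begin{equation}\label{rec}
\|F\|_{1,I}=\|P_{T_I}F\|_2,\qquad\|F\|_{s+1,I}^{2^{s+1}}=\E_{t\in T_I}\|\Delta_tF\|_{s,I}^{2^s}.
\end{equation}
If $F_\xi=\E_{t\in T_I}\overline{\xi(t)}\,tF$ for each character $\xi$ of $T_I$, then
\begin{equation}\label{four}
\|F\|_{2,I}^4=\sum_\xi\|F_\xi\|_4^4.
\end{equation}
Finally,
\begin{equation}\label{mono}
\|F\|_{s,I}\le\|F\|_{s,J}\qquad\text{if }J\subseteq I.
\end{equation}
To see this, write $\|F\|_{s,I}^{2^s}$ as the mean of $\Delta_{u_1}\cdots\Delta_{u_s}F$ over $\Gamma$ and over $u_1,\dots,u_s\in T_I$. When all but one of the $u_j$ are fixed, the mean has the form $\|P_{T_I}\Phi\|_2^2$, which is at most $\|P_{T_J}\Phi\|_2^2$. So we may restrict the $u_j$ to $T_J$ one at a time.

Our aim is the following uniformity statement.

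\begin{prop}\label{unif}
For every $s\ge2$ and $\varepsilon>0$ there is $r_0$, independent of $n$, with the following property. If $|I|\ge r_0$, and $F$ is an $H_I$-invariant function with $|F|\le1$ and $P_{L_I}F=0$, then $\|F\|_{s,I}\le\varepsilon$.
\end{prop}

We need two lemmas. The first is where we use that $\ell\ne q$.

\begin{lemma}\label{rigid}
For every $K\ge3$ and $\varepsilon>0$ there is $C$, independent of $n$, such that whenever $|J|=K$, every $H_J$-invariant function $\Phi$ satisfies
$$\|\Phi-P_{L_J}\Phi\|_4^4\le\varepsilon\|\Phi\|_4^4+C\big(\|\Phi\|_4^4-\|\Phi\|_{2,J}^4\big).$$
\end{lemma}

\begin{proof}
All terms are averages over the left cosets of $\GL(V_J)$, so we may take $\Phi$ to be a function on this fixed finite group. The terms are continuous and homogeneous of degree $4$, and the last bracket is nonnegative. By compactness of the unit sphere, it suffices to prove that $\Phi$ is $L_J$-invariant when $\|\Phi\|_4=\|\Phi\|_{2,J}$.

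For a function $f$ on $T_J$ we have $\sum_\xi|\hat f(\xi)|^4\le\|f\|_2^4\le\|f\|_4^4$. So the equality means that $\Phi$ is a multiple of a character on each left coset of $T_J$. Hence $\Phi^b$ is invariant under $\Gamma_0=\langle H_J,T_J\rangle$, which contains $L_J$. On a left coset of $\Gamma_0$ we can therefore write $\Phi$ as a constant times $\exp(2\pi i\eta/b)$, where $\eta\colon\Gamma_0\to\Z/b\Z$ is $H_J$-invariant and
$$(t-1)(t'-1)\eta=0\qquad(t,t'\in T_J).$$
We must show that $\eta$ is $L_J$-invariant.

Say $1,2\in J$. For $k\in J$, the function $(t_k-1)\eta$ is fixed by $T_J$ and by $H_{J\setminus\{k\}}$. By \eqref{generate} it is fixed by $L_{J\setminus\{k\}}$. Let $x\in L_{\{1\}}$. For $k\ne1$ we get $(t_k-1)(x-1)\eta=(x-1)(t_k-1)\eta=0$. So $(x-1)\eta$ is fixed by $T_{J\setminus\{1\}}$. It is also fixed by $H_{J\setminus\{1\}}$, and hence by $L_{J\setminus\{1\}}$. In particular
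\begin{equation}\label{comm}
(y-1)(x-1)\eta=0
\end{equation}
for $x\in L_{\{1\}}$ and $y\in L_{\{2\}}$. The same holds for all simultaneous $H_J$-conjugates of such pairs.

Let $v_1,v_2,v_3,v_4$ be any four distinct basis vectors of $V_J$, with coordinate functionals $\alpha_1,\dots,\alpha_4$, and let $\lambda\in\F_Q$. Put $x=1+\lambda v_1\otimes\alpha_2$. Consider the four transvections
$$y=1+\lambda v\otimes\alpha,\qquad v\in\{v_3,\,v_1+v_3\},\quad\alpha\in\{\alpha_4,\,\alpha_2+\alpha_4\}.$$
In each case $v_1,v$ are independent rational vectors and $\alpha_2,\alpha$ are independent rational functionals vanishing on both. So a rational change of basis takes $x$ into $L_{\{1\}}$ and $y$ into $L_{\{2\}}$, and \eqref{comm} applies. Moreover $x$ lies in the group generated by the four elements $y$, because
$$v_1\otimes\alpha_2=\big((v_1+v_3)-v_3\big)\otimes\big((\alpha_2+\alpha_4)-\alpha_4\big).$$
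Therefore $(x-1)^2\eta=0$. Since $x^q=1$, it follows that
$$0=(x^q-1)\eta=q(x-1)\eta.$$
As $q$ is a unit modulo $b$, the function $\eta$ is fixed by $x$. The elementary matrices $x$ generate $L_J$, which completes the proof.
\end{proof}

\begin{lemma}\label{gap}
For every $\varepsilon>0$ there is $K\ge3$ with the following property. If $J\subseteq I$, $|J|=K$, and $F$ is $H_I$-invariant with $P_{L_I}F=0$, then $\|P_{L_J}F\|_2\le\varepsilon\|F\|_2$.
\end{lemma}

\begin{proof}
Let $\|F\|_2=1$ and put $m=\dim V_I\ge9K$. For disjoint sets $A,B$ of coordinates of $V_I$, let $U(A,B)$ be the abelian group of matrices $1+X$ with $X$ supported on $A\times B$. Write $F_{A,B}=P_{U(A,B)}F$. We claim that
\begin{equation}\label{corner}
\|F_{A,B}-F_{A',B'}\|_2^2\le2q^{-K}
\end{equation}
if $A\subseteq A'$, $B\subseteq B'$, $A'\cap B'=\varnothing$ and $|A|=|B|=K$.

Decompose $F=\sum_MF_M$ according to the characters of $U(A',B')$, which are indexed by the $A'\times B'$ matrices $M$ over $\F_Q$. The left side of \eqref{corner} is the sum of $\|F_M\|_2^2$ over the nonzero $M$ vanishing on $A\times B$. By $H_I$-invariance, $\|F_M\|_2$ does not change when $M$ is replaced by $\gamma M\gamma'$, with $\gamma,\gamma'$ invertible and rational. It therefore suffices to show, for $M\ne0$ and random $\gamma,\gamma'$, that $\gamma M\gamma'$ vanishes on $A\times B$ with probability at most $2q^{-K}$. Expanding $M$ in a basis of $\F_Q$ over $\F_q$, we may assume that $M$ is rational. A random $K$-dimensional subspace of an $\F_q$-space lies in a given hyperplane with probability at most $q^{-K}$. Applying this to the rows of $\gamma$ indexed by $A$, and then to the columns of $\gamma'$ indexed by $B$, proves the claim.

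Now fix disjoint $K$-sets $A,B$ of coordinates of $V_J$. Call $U(A',B')$ \emph{wide} if $A',B'$ partition the coordinates of $V_I$ and both have size at least $m/3$. In that case choose $K$-sets $A_1\subseteq A'$ and $B_1\subseteq B'$ disjoint from $A\cup B$. By \eqref{corner}, consecutive terms of
$$F_{A,B},\quad F_{A\cup A_1,B\cup B_1},\quad F_{A_1,B_1},\quad F_{A',B'}$$
are at distance $O(q^{-K/2})$. Hence every element of a wide group moves $F_{A,B}$ by $O(q^{-K/2})$.

Every element of $\SL_m(Q)$ is a product of an absolutely bounded number of elements of wide groups. We recall the argument. Let $m$ be even, and use $2\times2$ block matrices with blocks of equal size. Three block elementary operations make a given matrix block diagonal. By Whitehead's identity, each matrix $\diag(u,u^{-1})$ is a bounded product of block elementary matrices. This leaves the matrices $\diag(y,1)$ with $\det y=1$. By \cite{Th} we can write $y=uvu^{-1}v^{-1}$, and then
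$$\diag(y,1)=\diag(u,u^{-1})\,\diag(v,v^{-1})\,\diag((vu)^{-1},vu).$$
If $m$ is odd, we reduce to $\SL_{m-1}(Q)$ by using at most four unipotent matrices that differ from $1$ only in the last row or only in the last column. Each of these is a product of two elements of wide groups.

So every element of $L_I$ moves $F_{A,B}$ by $O(q^{-K/2})$. Since $P_{L_I}F_{A,B}=P_{L_I}F=0$, averaging over $L_I$ gives $\|F_{A,B}\|_2=O(q^{-K/2})$. Finally $\|P_{L_J}F\|_2\le\|F_{A,B}\|_2$, because $U(A,B)\le L_J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
We begin with $s=2$. Given $\varepsilon>0$, take $K$ from Lemma \ref{gap} and then $C\ge1$ from Lemma \ref{rigid}. Let $I_j$ consist of the first $jK$ elements of $I$, and put $a_j=\|F\|_{2,I_j}^4$. By \eqref{mono} this sequence is nonincreasing, and it lies in $[0,1]$. If $|I|$ is large in terms of $K$, $C$ and $\varepsilon$, there is $j$ with $a_j-a_{j+1}\le\varepsilon/C$. Put $J=I_{j+1}\setminus I_j$.

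Let $\xi$ run over the characters of $T_{I_j}$. This group commutes with $\GL(V_J)$, so each $F_\xi$ is $H_J$-invariant. By \eqref{four},
$$a_j=\sum_\xi\|F_\xi\|_4^4,\qquad a_{j+1}=\sum_\xi\|F_\xi\|_{2,J}^4.$$
Applying Lemma \ref{rigid} to each $F_\xi$ and adding, we get
$$\|F-P_{L_J}F\|_{2,I_j}^4=\sum_\xi\|F_\xi-P_{L_J}F_\xi\|_4^4\le\varepsilon a_j+C(a_j-a_{j+1})\le2\varepsilon.$$
By Lemma \ref{gap},
$$\|P_{L_J}F\|_{2,I_j}^4\le\|P_{L_J}F\|_4^4\le\|P_{L_J}F\|_2^2\le\varepsilon^2.$$
Thus $\|F\|_{2,I}\le\|F\|_{2,I_j}\le(2\varepsilon)^{1/4}+\varepsilon^{1/2}$, which proves the case $s=2$.

Assume the result for some $s\ge2$. In the rest of this proof, $o(1)$ refers to $|I|\to\infty$. Take $t=\prod_{k\in I}t_k^{c_k}\in T_I$ with $0\le c_k<b$, and put $I(a)=\{k\in I:c_k=a\}$. For all but a proportion $o(1)$ of the elements $t$, each of the $b$ sets $I(a)$ has size at least $|I|/(2b)$. Fix such a $t$, and put $\Phi=\Delta_tF$. Since $t$ commutes with each $H_{I(a)}$, the function $\Phi$ is invariant under these groups.

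Let $P_a=P_{L_{I(a)}}$. These projections commute. Put $P=P_0\cdots P_{b-1}$ and write
$$\Phi=P\Phi+\sum_{a=0}^{b-1}\Phi_a,\qquad\Phi_a=(1-P_a)P_{a-1}\cdots P_0\Phi.$$
The group $H_{I(a)}$ normalizes $L_{I(a)}$ and centralizes the other groups $L_{I(a')}$, so it fixes $\Phi_a$. Also $|\Phi_a|\le2$ and $P_a\Phi_a=0$. By \eqref{mono} and the induction hypothesis, $\|\Phi_a\|_{s,I}\le\|\Phi_a\|_{s,I(a)}=o(1)$. Since $T_I\le\prod_aL_{I(a)}$, we also have
$$\|P\Phi\|_{s,I}^{2^s}\le\|P\Phi\|_{2^s}^{2^s}\le\|P\Phi\|_2^2\le\|P_{T_I}\Phi\|_2^2=\|\Delta_tF\|_{1,I}^2.$$
Hence $\|\Delta_tF\|_{s,I}^{2^s}\le\|\Delta_tF\|_{1,I}^2+o(1)$. Averaging over $t$ and using \eqref{rec}, we obtain
$$\|F\|_{s+1,I}^{2^{s+1}}\le\|F\|_{2,I}^4+o(1)=o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{mix}]
Let $A=(\Z/b\Z)^r$. For $c\in A$ put $t^c=\prod_kt_k^{c_k}$, and let $\zeta^c$ be the map acting as $\zeta^{c_k}$ on $V_k$. Each $\phi_i$ preserves the blocks, so $t^c\cdot\phi_i=\zeta^c\phi_i$.

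The Galois conjugates of $\kappa$ over $\F_q$ are the elements $\zeta^j\kappa$. Let $d\in A$. Apply a suitable Galois automorphism of $\F_q(\kappa)$ to the coordinates of each $E_k$ in a basis over that field. This gives a rational block diagonal matrix $h_d$ with $h_d\kappa h_d^{-1}=\zeta^d\kappa$. Hence
\begin{equation}\label{AP}
t^ch_d\cdot\phi_i=\zeta^{c+id}\phi_i=t^{c+id}\cdot\phi_i,\qquad t^ch_dD_0=h_dD_0.
\end{equation}
The second equality holds because $t^c$ commutes with $h_d$ and with $\kappa$.

By Galois descent on one block, there is a block diagonal matrix $s_i$, with all diagonal blocks equal, such that $s_i\cdot\phi_0=\phi_i$ in $Y$. It commutes with every $t^c$. Its determinant is an $r$-th power, and $b$ divides $r$, so this determinant is an $n$-th power. Thus the image of $s_i$ lies in $S$. In particular, for every $g$ the $\ell$ elements $g\cdot\phi_i$ lie in a single $S$-orbit.

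Let $f$ be the indicator function of $Y\setminus B$ and $\psi$ that of $\D\setminus\mathcal{B}$. Let $f^*(y)$ be the average of $f$ over the $S$-orbit of $y$. The function $F(g)=(f-f^*)(g\cdot\phi_0)$ is $\GL_n(q)$-invariant and satisfies $|F|\le1$ and $P_{\SL(V)}F=0$. For $I=\{1,\dots,r\}$, Proposition \ref{unif} gives $\|F\|_{\ell,I}=o(1)$, uniformly in $B$.

For $f_0,\dots,f_{\ell-1}\colon Y\to[-1,1]$ put
$$\Lambda(f_0,\dots,f_{\ell-1})=\E_g\,\psi(gD_0)\prod_if_i(g\cdot\phi_i).$$
Replace $g$ by $gt^ch_d$ and average over $c,d\in A$. By \eqref{AP},
$$\Lambda(f_0,\dots,f_{\ell-1})=\E_g\E_{c,d}\,\psi(gh_dD_0)\prod_if_i(gt^{c+id}\cdot\phi_i).$$
If $f_i=f-f^*$ for some $i$, then $f_i(gt^c\cdot\phi_i)=F(gs_it^c)$. In that case Lemma \ref{vn} and convexity give
$$|\Lambda(f_0,\dots,f_{\ell-1})|\le\E_g\|c\mapsto F(gs_it^c)\|_{U^\ell}\le\|F\|_{\ell,I}=o(1).$$
Replacing $f$ by $f^*$ in one argument at a time, we conclude that
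$$\Lambda(f,\dots,f)=\E_g\,\psi(gD_0)f^*(g\cdot\phi_0)^\ell+o(1).$$

The value $f^*(g\cdot\phi_0)$ depends only on $\det g$. Given $\det g$, the decomposition $gD_0$ is uniformly distributed on $\D$. So the main term equals $\E\psi\cdot\E[(f^*)^\ell]$, which is at least $\E\psi\cdot(\E f)^\ell$ by convexity. Since $\Lambda(f,\dots,f)$ is the probability that $e(g)$ avoids $B\cup\mathcal{B}$, the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} J.~Almeida and M.~Garonzi, On minimal coverings and pairwise generation of some primitive groups of wreath product type, arXiv:2301.03691.

\bibitem{B} S.R.~Blackburn, Sets of permutations that generate the symmetric group pairwise, J. Combin. Theory Ser. A 113 (2006), 1572--1581.

\bibitem{BEGHM} J.R.~Britnell, A.~Evseev, R.M.~Guralnick, P.E.~Holmes and A.~Mar\'oti, Sets of elements that pairwise generate a linear group, J. Combin. Theory Ser. A 115 (2008), 442--465.

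\bibitem{BG} T.C.~Burness and S.~Guest, On the uniform spread of almost simple linear groups, Nagoya Math. J. 209 (2013), 35--109.

\bibitem{BGH} T.C.~Burness, R.M.~Guralnick and S.~Harper, The spread of a finite group, Ann. of Math. 193 (2021), 619--687.

\bibitem{cohn} J.H.E.~Cohn, On $n$-sum groups, Math. Scand. 75 (1994), 44--58.

\bibitem{FGG} F.~Fumagalli, M.~Garonzi and P.~Gheri, On the maximal number of elements pairwise generating the finite alternating group, J. Combin. Theory Ser. A 205 (2024), 105870.

\bibitem{FGM} F.~Fumagalli, M.~Garonzi and A.~Mar\'oti, On the maximal number of elements pairwise generating the symmetric group of even degree, Discrete Math. 345 (2022), 112776.

\bibitem{Fu} H.~Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, J. Analyse Math. 31 (1977), 204--256.

\bibitem{H} J.~H\"as\"a, Growth of cross-characteristic representation degrees of finite quasisimple groups of Lie type, J. Algebra 407 (2014), 275--306.

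\bibitem{Kahn} J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms 8 (1996), 149--157.

\bibitem{KL} P.~Kleidman and M.W.~Liebeck, The subgroup structure of the finite classical groups, Cambridge University Press, 1990.

\bibitem{LS} M.W.~Liebeck and A.~Shalev, Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky, J. Algebra 184 (1996), 31--57.

\bibitem{LM} A.~Lucchini and A.~Mar\'oti, On the clique number of the generating graph of a finite group, Proc. Amer. Math. Soc. 137 (2009), 3207--3217.

\bibitem{LM2} A.~Lucchini and A.~Mar\'oti, On finite simple groups and Kneser graphs, J. Algebraic Combin. 30 (2009), 549--566.

\bibitem{Sh} Y.~Shalom, Bounded generation and Kazhdan's property (T), Publ. Math. Inst. Hautes \'Etudes Sci. 90 (1999), 145--168.

\bibitem{TV} T.~Tao and V.~Vu, Additive combinatorics, Cambridge University Press, 2006.

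\bibitem{Th} R.C.~Thompson, Commutators in the special and general linear groups, Trans. Amer. Math. Soc. 101 (1961), 16--33.

\end{thebibliography}

\end{document}
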